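# Exceptional Sampling Rates for Channels with Memory and Sampled Additive Cyclostationary Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study channels whose noise is a finite-memory cyclostationary Gaussian process, sampled at an interval incommensurate with its period. Dabora and Abakasanga expressed the capacity as the limit inferior of the capacities of synchronously sampled channels, assuming diagonally dominant noise correlation, high input power and a transmission delay. We determine the extent to which this formula holds without these assumptions. If the noise values at distinct times are linearly independent, then the formula holds, as a limit, at every power and without delay, for all but finitely many asynchronous sampling frequencies in each bounded range. The exceptions obey a sharp law: their harmonics have density at most the correlation length of the noise, and the formula can fail simultaneously on any finite set whose harmonics have smaller density. If linear independence is required only of the samples of each channel, the formula can fail for almost every sampling frequency in an interval.

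## I. Introduction

Interference from a communications signal has periodic statistics, and is commonly modeled as a continuous-time wide-sense cyclostationary (WSCS) Gaussian process. When the sampling interval at the receiver is a rational multiple of the period, sampling is *synchronous*. The sampled noise is then WSCS, and capacity is obtained by water-filling over a matrix spectral density [2], [3]. Otherwise sampling is *asynchronous*, and the sampled noise is only almost cyclostationary. A basic question is whether the capacity with asynchronous sampling can be computed from synchronous approximations.

For memoryless sampled noise this was shown in [4]. For noise with finite memory, Dabora and Abakasanga [1, Thm. 2] proved that capacity equals $\liminf_n C_n$, where $C_n$ is the capacity of the $n$-th synchronous approximation at its best sampling phase. Their theorem requires a diagonal dominance condition on the noise correlation, a lower bound on the input power, and permission to delay each message. To our knowledge it remains the strongest published form of this formula. Its recent source coding counterpart [5] retains both diagonal dominance and delay. Diagonal dominance excludes strongly correlated samples, and hence fails for every fixed noise process at high sampling rates.

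**Main Contributions:** We call the noise *nondegenerate* if its values at distinct times are linearly independent.

1. For nondegenerate noise, all three requirements of [1, Thm. 2] can be removed outside a locally finite set of sampling frequencies. The harmonics of these exceptional frequencies have density at most the correlation length (Theorem 1).
2. This bound is sharp for every finite set of frequencies (Theorem 2). In particular, at each asynchronous sampling frequency the formula is false for some nondegenerate noise.
3. Nondegeneracy cannot be relaxed to the standing assumption of [1] that the sampled correlation matrices are nonsingular (Theorem 3).

The reduction of the problem to a uniform eigenvalue bound (Proposition 1) uses standard tools: finite-block water-filling [6], eigenvalue distributions of almost periodic operators [7], [8], and subadditivity of log-determinants, as in [9]. The new part is deciding when that bound holds, and what can happen when it does not. For this we study infinite linear relations among noise samples. Such relations are familiar from the theory of shifts of a compactly supported function [10], and irrational rotations are used in [11] to derive uniform bounds for Gabor systems from finite blocks. Our proof also borrows dimension counting over Følner sets, as in [12], and an ordering of residue classes in the spirit of Rogers' sieve theorem [13, Ch. V].

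**Organization:** Section II collects preliminaries and Section III describes the model. Section IV states the capacity characterization, Section V shows that it is sharp, and Section VI concludes. Proofs appear in the appendices.

## II. Preliminaries

### A. Notations

Logarithms are natural, $a^+=\max\{a,0\}$, and $\mathbb T=\mathbb R/\mathbb Z$. Random variables are regarded as elements of $L^2$, with norm $\|\cdot\|$. We write $|I|$ for the length of an interval, $\#S$ for the cardinality of a set, and $\lambda_{\min}$ for the smallest eigenvalue of a matrix. A set is *comeager* in an interval if its complement there is a countable union of nowhere dense sets.

We use Weyl's theorem in the following form [14]: for irrational $\alpha$ and a Riemann integrable function $f$ on $\mathbb T$, the averages $k^{-1}\sum_{i=0}^{k-1}f(x+i\alpha)$ converge to $\int f$ uniformly in $x$.

### B. Water-Filling over a Finite Block

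Fix a power $P>0$. For a probability measure $\nu$ on $[0,B]$, let $\Delta\in[P,P+B]$ solve $\int(\Delta-\lambda)^+d\nu=P$, and put

$$
\Phi(\nu)=\frac12\int\log\max\{\Delta,\lambda\}\,d\nu-\frac12\int\log\lambda\,d\nu\in(0,\infty]. \tag{1}
$$

If $\nu$ is the empirical eigenvalue distribution of a $k\times k$ covariance matrix $\mathsf K$, then

$$
\frac12\log P\le \Phi(\nu)+\frac1{2k}\log\det\mathsf K\le\frac12\log(P+B). \tag{2}
$$

Consider codes for additive $\mathcal N(0,\mathsf K)$ noise with energy at most $kP$ per codeword and average error probability at most $\delta$. Let $M^*(\mathsf K,\delta)$ be the supremum of their sizes.

**Lemma 1.** *Fix $P$, $B$ and $\delta\in(0,1)$. Uniformly over $k\times k$ covariance matrices with eigenvalues in $[0,B]$,*

$$
k^{-1}\log M^*(\mathsf K,\delta)=\Phi(\nu)+o(1),\qquad k\to\infty.
$$

*Both sides are infinite if $\mathsf K$ is singular.*

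*Proof:* The standard argument is given in Appendix A. ∎

## III. Model and Problem Formulation

### A. The Channel

We take the period of the noise as the unit of time. Thus $W(t)$ is a real, zero-mean Gaussian process whose covariance $r(s,t)$ is continuous and satisfies

$$
r(s+1,t+1)=r(s,t),\qquad r(s,t)=0\quad\text{for }|s-t|\ge L.
$$

We say that $W$ has correlation length $L$. The sampling interval is $\alpha=1/(p+\epsilon)$, where $p$ is a positive integer and $\epsilon\in[0,1)$. The memory in samples is at most $\tau_{\rm m}=\lceil(p+1)L\rceil$. At sampling phase $x$, the channel is

$$
Y[i]=X[i]+W(x+i\alpha),\qquad 0\le i<k.
$$

The input is independent of the noise, each codeword has energy at most $kP$, and both terminals know $r$, $\alpha$ and $x$. Let

$$
\mathsf K_k(\alpha,x)=\big(r(x+i\alpha,x+j\alpha)\big)_{0\le i,j<k},
$$

and let $\nu_{k,\alpha,x}$ be its empirical eigenvalue distribution. For $\alpha$ bounded away from zero, these matrices have a common bandwidth and a common bound $B$ on their absolute row sums, hence also on their eigenvalues.

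### B. Capacities

The capacity at phase $x$ is

$$
C(\alpha,x)=\lim_{\delta\downarrow0}\liminf_{k\to\infty}k^{-1}\log M^*\big(\mathsf K_k(\alpha,x),\delta\big).
$$

If a bounded delay is allowed between messages, as in [1, Thm. 2], the transmitter chooses the phase at which a codeword starts. The capacity $C^{\rm d}(\alpha)$ is then defined with $\sup_xM^*$ in place of $M^*$. The fixed-rate capacity with no delay, $C^{\rm nd}(\alpha)$, is defined with $\inf_xM^*$. By Lemma 1,

$$
\begin{aligned}
C(\alpha,x)&=\liminf_k\Phi(\nu_{k,\alpha,x}),\\
C^{\rm d}(\alpha)&=\liminf_k\sup_x\Phi(\nu_{k,\alpha,x}),\\
C^{\rm nd}(\alpha)&=\liminf_k\inf_x\Phi(\nu_{k,\alpha,x}).
\end{aligned} \tag{3}
$$

The synchronous approximations of [1] are given by

$$
\epsilon_n=\frac{\lfloor n\epsilon\rfloor}{n},\qquad \alpha_n=\frac1{p+\epsilon_n},\qquad C_n=\sup_xC(\alpha_n,x).
$$

For irrational $\epsilon$, [1, Thm. 2] states that

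$$
C^{\rm d}(\alpha)=\liminf_{n\to\infty}C_n, \tag{4}
$$

provided that, with $\mu(t)=\sup_{|s|>1/(p+1)}|r(t+s,t)|$,

$$
\min_t\{r(t,t)-2\tau_{\rm m}\mu(t)\}>0,\qquad P>\max_t\{r(t,t)+\tau_{\rm m}\mu(t)\}. \tag{5}
$$

**Definition 1.** The noise is *nondegenerate* if the covariance matrix of $W(t_1),\dots,W(t_k)$ is nonsingular for all distinct $t_1,\dots,t_k$.

For example, white noise passed through a causal periodic filter is nondegenerate if, for every $t$ and $\eta>0$, the output at time $t$ depends on the input during $(t-\eta,t)$. Adding independent interference preserves nondegeneracy. The definition imposes no quantitative bound on the correlation between samples.

## IV. Capacity Characterization

Define the *noise floor*

$$
\gamma(\alpha)=\inf_{k,x}\lambda_{\min}\big(\mathsf K_k(\alpha,x)\big).
$$

**Proposition 1.** *Let $\alpha$ be irrational and $P>0$. The noise need not be nondegenerate.*

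*(a) As $k\to\infty$ and $\beta\to\alpha$ jointly, $\nu_{k,\beta,x}$ converges weakly, uniformly in $x$, to a measure $\nu_\alpha$.*

*(b) $C^{\rm nd}(\alpha)=\Phi(\nu_\alpha)$, and $C(\alpha,x)=\Phi(\nu_\alpha)$ for almost every $x$.*

*(c) If $\gamma(\alpha)>0$, then the strong converse holds and, for every $x$,*

$$
C^{\rm d}(\alpha)=C^{\rm nd}(\alpha)=C(\alpha,x)=\lim_{n\to\infty}C_n=\Phi(\nu_\alpha)<\infty. \tag{6}
$$

*Proof:* See Appendix A. ∎

By Gershgorin's theorem, the first condition in (5) implies $\gamma(\alpha)>0$. Hence part (c) contains [1, Thm. 2].

Nondegeneracy gives a positive smallest eigenvalue at each blocklength, but no bound uniform in the blocklength. Our main result is that a uniform bound nevertheless holds with very few exceptions. For a finite set $E$ of sampling intervals, define the density of the harmonics of the corresponding sampling frequencies:

$$
D(E)=\lim_{F\to\infty}\frac1F\,\#\Big([0,F]\cap\bigcup_{\alpha\in E}\alpha^{-1}\mathbb Z\Big).
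$$

We have $D(E)\le\sum_{\alpha\in E}\alpha$, with equality when the elements of $E$ are pairwise incommensurate.

**Theorem 1.** *Let the noise be nondegenerate with correlation length $L$, and let $\mathcal E$ be the set of irrational $\alpha$ with $\gamma(\alpha)=0$.*

*(a) Every finite set $E\subset\mathcal E$ satisfies $D(E)\le L$.*

*(b) For each $p$, fewer than $4\tau_{\rm m}^2$ values of $\epsilon$ give $1/(p+\epsilon)\in\mathcal E$.*

*(c) For every other irrational $\epsilon$, the equalities (6) and the strong converse hold at every power $P>0$ and every phase.*

*Proof:* See Appendix B. ∎

**Comment 1 (Relationship with the Stationary Case).** For stationary noise, $\gamma(\alpha)=0$ means that the spectral density vanishes on a translate of $\alpha^{-1}\mathbb Z$. The spectral density is an entire function of exponential type, so the density of its zeros is limited by $L$. For cyclostationary noise the sampled covariances are not diagonalized by the Fourier transform. Appendix B replaces the count of zeros by a count of dimensions.

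**Comment 2 (The Role of Delay).** Outside $\mathcal E$, neither delay nor the maximization over the phase in $C_n$ affects the limit. On $\mathcal E$, the capacity without delay is still given by Proposition 1(b). The next section shows that the synchronous approximation can fail there.

## V. Sharpness of the Characterization

**Theorem 2.** *Let $E\subset(0,1)$ be a nonempty finite set of irrational numbers, and let $L>D(E)$. There is a nondegenerate noise with correlation length $L$ such that, for every $\alpha\in E$ and every $P>0$,*

$$
C^{\rm d}(\alpha)<\infty\qquad\text{and}\qquad\lim_{n\to\infty}C_n=\infty. \tag{7}
$$

*Proof:* See Appendix C. ∎

Theorems 1 and 2 combine into an exact statement.

**Corollary 1.** *Fix $P>0$ and a set $E$ as in Theorem 2. Among nondegenerate noises for which (4) fails at every $\alpha\in E$, the infimum of the correlation lengths equals $D(E)$.*

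**Comment 3 (The Number of Exceptions).** Taking $E=\{\alpha\}$ shows that (4) can fail as soon as the correlation length exceeds one sampling interval. Taking $\tau_{\rm m}-1$ irrational numbers slightly above $1/(p+1)$ shows that, for given $p$ and $L$, it can fail at $\tau_{\rm m}-1$ values of $\epsilon$.

The standing assumption in [1] is that the correlation matrices of the sampled processes are nonsingular. This is weaker than Definition 1, and it does not suffice even for an almost-everywhere version of Theorem 1.

**Theorem 3.** *Let $p=3$. There is a noise with Lipschitz covariance and correlation length $2$ such that the following holds for almost every $\epsilon\in(0,1)$. The matrices $\mathsf K_k(\alpha,x)$ and $\mathsf K_k(\alpha_n,x)$ are nonsingular for all $k$, $n$ and $x$, and (7) holds for every $P>0$.*

*Proof:* See Appendix D. ∎

## VI. Conclusions

For nondegenerate noise, synchronous approximation gives the capacity at every power, with or without delay, outside a locally finite set of sampling frequencies. The correlation length needed to make a prescribed finite set exceptional is the density of its harmonics. We have not determined whether the infimum in Corollary 1 can be attained, or whether the covariance in Theorem 2 can be made smooth.

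## Appendix A: Proofs of Lemma 1 and Proposition 1

### A. Proof of Lemma 1

A singular covariance leaves a noiseless direction, so assume that its eigenvalues $\lambda_i$ are positive. Diagonalize the noise, and put $P_i=(\Delta-\lambda_i)^+$ and $\Delta_i=\lambda_i+P_i\ge\Delta$.

For the converse, let $\imath$ be the log-likelihood ratio between the channel law and $\prod_i\mathcal N(0,\Delta_i)$. Given a codeword $(c_i)$, its mean and variance are

$$
k\Phi(\nu)+\sum_i\frac{c_i^2-P_i}{2\Delta_i}\le k\Phi(\nu),\qquad
\sum_i\Big(\frac{c_i^2\lambda_i}{\Delta_i^2}+\frac{P_i^2}{2\Delta_i^2}\Big)\le\frac{3k}2.
$$

For every $s>0$, a code of size $M$ has error probability at least $\Pr(\imath\le\log M-s)-e^{-s}$ [15], [16]. Taking $s=\sqrt k$ and applying Chebyshev's inequality gives the upper bound.

For achievability, use independent Gaussian inputs with variances $(1-k^{-1/4})P_i$. The information density $\imath$ has mean at least $k\Phi(\nu)+\frac k2\log(1-k^{-1/4})$ and variance at most $k$. The input energy has variance at most $2k(P+B)^2$, so it exceeds $kP$ with probability $O(k^{-1/2})$. Feinstein's lemma with a cost constraint [15] gives an admissible code of size $M$ with error probability at most

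$$
\Pr(\imath\le\log M+s)+e^{-s}+O(k^{-1/2}).
$$

Taking $s=\sqrt k$ and applying Chebyshev's inequality gives the lower bound. ∎

### B. Proof of Proposition 1

*(a)* Let $\mathsf K(\beta,x)$ be the doubly infinite covariance matrix of the samples. For $\beta$ near $\alpha$, its entries vanish when $|i-j|>m$, for a fixed $m$. The function $f_l(\beta,x)=(\mathsf K(\beta,x)^l)_{00}$ is continuous, and periodic in $x$. Truncation affects at most $2lm$ diagonal entries of the $l$-th power, so

$$
\int\lambda^l\,d\nu_{k,\beta,x}=\frac1k\sum_{i=0}^{k-1}f_l(\beta,x+i\beta)+O_l(1/k).
$$

The average of the $j$-th Fourier mode along these $k$ points has modulus at most $1/(k|\sin\pi j\beta|)$. For $j\ne0$ this tends to zero in the joint limit. Approximating $f_l(\alpha,\cdot)$ by trigonometric polynomials shows that the moment tends to $\int_0^1f_l(\alpha,x)\,dx$, uniformly in the phase. All the measures are supported in $[0,B]$, so (a) follows.

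*(b)* The water level is weakly continuous in $\nu$, because $\int(\Delta-\lambda)^+d\nu$ is strictly increasing in $\Delta$ wherever it is positive. Hence the first term in (1) is continuous, and $\Phi$ is lower semicontinuous. By (3) and (a), $C^{\rm nd}(\alpha)\ge\Phi(\nu_\alpha)$.

Let $g_{k,\eta}(x)=\log\det(\mathsf K_k(\alpha,x)+\eta\mathsf I)$. Fischer's inequality gives

$$
g_{k+l,\eta}(x)\le g_{k,\eta}(x)+g_{l,\eta}(x+k\alpha).
$$

The rotation by $\alpha$ is ergodic and $g_{1,0}$ is bounded above. By Kingman's theorem [17], $g_{k,0}/k$ therefore converges almost everywhere to

$$
\inf_k\frac1k\int_0^1 g_{k,0}
=\inf_{\eta>0}\inf_k\frac1k\int_0^1 g_{k,\eta}
=\inf_{\eta>0}\int\log(\lambda+\eta)\,d\nu_\alpha
=\int\log\lambda\,d\nu_\alpha,
$$

possibly $-\infty$. The outer equalities use monotone convergence, and the middle one uses subadditivity and (a). Thus $C(\alpha,x)=\Phi(\nu_\alpha)$ almost everywhere. Since $C^{\rm nd}(\alpha)\le C(\alpha,x)$, part (b) follows.

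*(c)* Let $u$ be a finitely supported unit vector. Sum the quadratic forms of its restrictions to all windows of length $N$, and divide by $N$. With $\mathsf K=\mathsf K(\beta,x)$, this gives

$$
\min_y\lambda_{\min}\big(\mathsf K_N(\beta,y)\big)
\le\sum_{i,j}\Big(1-\frac{|i-j|}N\Big)^+\mathsf K_{ij}u_iu_j
\le u^T\mathsf Ku+\frac{mB}N.
$$

Fix $N$ with $mB/N<\gamma(\alpha)/4$. By continuity of $\mathsf K_N$, we get $\gamma(\beta)\ge\gamma(\alpha)/2$ for all $\beta$ near $\alpha$. The functional $\Phi$ is continuous on measures supported in $[\gamma(\alpha)/2,B]$. Hence $\Phi(\nu_{k,\beta,x})\to\Phi(\nu_\alpha)$ in the joint limit, uniformly in $x$. Now (3) gives (6), and Lemma 1 gives the strong converse. ∎

### C. A Bound for Synchronous Sampling

The following bound is used in Appendices C and D. Suppose that $q\beta\in\mathbb Z$ and $\lambda_{\min}(\mathsf K_q(\beta,x))\le\vartheta$. By periodicity and Fischer's inequality, $\det\mathsf K_k(\beta,x)\le B^k(\vartheta/B)^{\lfloor k/q\rfloor}$. Thus (2) and (3) give

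$$
C(\beta,x)\ge\frac12\log\frac PB+\frac1{2q}\log\frac B\vartheta. \tag{A.1}
$$

## Appendix B: Proof of Theorem 1

We show that each exceptional sampling interval produces infinite linear relations among the samples. At generic phases, a relation is determined by its coefficients on an interval of length $L$. Comparing the number of relations with the number of these coefficients gives the bound.

### A. Relations

Let $\Pi_a$ be the orthogonal projection onto the closed span of $\{W(t):t\le a\}$. For $a<b$, put $\Pi_{a,b}=\Pi_b-\Pi_a$. Then

$$
\Pi_{a,b}W(t)=0\quad\text{unless}\quad a<t<b+L. \tag{B.1}
$$

A *relation* is a function $u:\mathbb R\to\mathbb R$ with locally finite support such that

$$
\sum_tu(t)\,\Pi_{a,b}W(t)=0\qquad\text{for all }a<b.
$$

These sums are finite by (B.1), and no growth condition is imposed on $u$. It suffices to check $(a,b)=(-R,R)$ for positive integers $R$. The relations form a vector space, which is invariant under integer translations by cyclostationarity.

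**Lemma B.1.** *(i) A finitely supported relation is zero. (ii) If a relation vanishes on $(c,c+L)$, its restrictions to $(-\infty,c]$ and $[c+L,\infty)$ are relations. (iii) A relation that vanishes on two disjoint open intervals of length $L$ vanishes between them.*

*Proof:* For large $R$ we have $\Pi_{-R,R}W(t)=W(t)$, so (i) follows from nondegeneracy. For (ii), let $a<c<b$. By (B.1), the contributions of the two restrictions lie in the ranges of $\Pi_{a,c}$ and $\Pi_{c,b}$, respectively. They are orthogonal and sum to zero, so both vanish. Part (iii) follows from (i) and (ii). ∎

**Lemma B.2.** *If $\gamma(\alpha)=0$, some translate of $\alpha\mathbb Z$ supports a nonzero relation.*

*Proof:* Given $\eta>0$, choose a nonzero finitely supported $u$ on a translate of $\alpha\mathbb Z$ such that $\xi=\sum_tu(t)W(t)$ satisfies $\|\xi\|^2\le\eta\sum_tu(t)^2$. For $j\in\mathbb Z$, put

$$
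U_j=\sum_{j\le t<j+1}u(t)^2,\qquad V_j=\|\Pi_{j,j+1}\xi\|^2.
$$

Since $\sum_jV_j\le\eta\sum_jU_j$,

$$
\sum_{c\in\mathbb Z}\sum_j2^{-|j-c|}\big(U_j+V_j/\eta\big)\le6\sum_{c\in\mathbb Z}U_c.
$$

For some $c$, the inner sum is therefore at most $6U_c$, and this forces $U_c>0$. Translate by $-c$ and rescale, so that

$$
U_0=1,\qquad U_j\le6\cdot2^{|j|},\qquad V_j\le6\eta\,2^{|j|}.
$$

Write the supporting progression as $x_\eta+\alpha\mathbb Z$ with $x_\eta\in[0,\alpha]$. Along a sequence $\eta\to0$, the phase $x_\eta$ and each coefficient $u(x_\eta+i\alpha)$ converge. The limit is nonzero because $U_0=1$. Each $V_j$ involves a fixed finite set of indices, and $W$ is continuous in $L^2$, so the limit is a relation. ∎

### B. Generic Phases

For a locally finite set $S$ containing $0$, define the $1$-periodic set

$$
A(S)=\{x:\ \text{some relation supported in }x+S\text{ has }u(x)=1\}.
$$

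**Lemma B.3.** *The set $A(S)$ is either nowhere dense or comeager in some open interval.*

*Proof:* Let $A_R$ be the set of $x$ for which $\Pi_{-R,R}W(x)$ lies in the span of the vectors $\Pi_{-R,R}W(x+s)$, $s\in S\setminus\{0\}$. We claim that $A(S)=\bigcap_RA_R$.

One inclusion is immediate. For the other, consider the finitely supported functions

$$
s\mapsto\langle\Pi_{-R,R}W(x+s),\xi\rangle,\qquad \xi\in L^2,
$$

on $S$. They form a vector space that increases with $R$. If $x\in\bigcap_RA_R$, the union of these spaces does not contain the indicator of $\{0\}$. Some linear functional on the finitely supported functions then annihilates the union and equals $1$ on that indicator. Its coefficients are the required relation.

On a bounded interval, $A_R$ is the set where two finite Gram matrices with continuous entries have the same rank. Rank is bounded, integer valued and lower semicontinuous, so it is locally constant on an open dense set. Hence $A_R$ has nowhere dense boundary. If $A(S)$ is dense in an interval, each $A_R$ therefore contains an open dense subset of that interval, and $A(S)$ is comeager there. ∎

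**Lemma B.4.** *If $\alpha\in\mathcal E$, then $A(\alpha\mathbb Z)$ is comeager in an open interval $J_\alpha$.*

*Proof:* Take $u$ from Lemma B.2. By Lemma B.1, its support is infinite, and at most one gap between consecutive support points has length $L$ or more. Thus finitely many translates of the support cover a half-infinite progression of step $\alpha$. This progression is dense modulo $1$. Consequently $\operatorname{supp}u+\mathbb Z$, which is contained in $A(\alpha\mathbb Z)$, is dense in some interval. Apply Lemma B.3. ∎

### C. Generic Relations Have No Endpoints

Fix a nonempty finite set $E\subset\mathcal E$, and let

$$
\Gamma=\mathbb Z+\sum_{\alpha\in E}\alpha\mathbb Z.
$$

This group has a basis $\omega_1,\dots,\omega_d$ with $d\ge2$ and $\omega_1>0$. Put

$$
F_h=\Big\{\sum_{l=1}^d n_l\omega_l:\ n_l\in\mathbb Z,\ |n_l|\le h\text{ for }l\ge2\Big\},\qquad N_h=\frac{(2h+1)^{d-1}}{\omega_1}.
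$$

For every $x$, every bounded interval $I$ and every finite $G\subset\Gamma$, as $h\to\infty$,

$$
\begin{aligned}
\#\big((x+F_h)\cap I\big)&=(|I|+o(1))N_h,\\
\#\big((x+F_h+G)\cap I\big)&\le(|I|+o(1))N_h.
\end{aligned} \tag{B.2}
$$

Indeed, $y\mapsto\#((y+\omega_1\mathbb Z)\cap I)$ is an $\omega_1$-periodic step function with mean $|I|/\omega_1$. Weyl's theorem, applied to the sum over $n_2$, gives the first line. The second follows because $F_h+G\subset F_{h+c}$ for a fixed $c$.

A *pattern* is a finite union of progressions $g+\alpha\mathbb Z$ with $g\in\Gamma$ and $\alpha\in E$. There are countably many patterns.

**Lemma B.5.** *If $S$ is a pattern containing $0$, then $A(S\cap[0,\infty))$ and $A(S\cap(-\infty,0])$ are nowhere dense.*

*Proof:* Let $S'$ be either half of $S$, and suppose that the claim fails for $S'$. By Lemma B.3 and periodicity, $A(S')$ is comeager in $J+\mathbb Z$ for an interval $J\subset(0,1)$. Since $\Gamma$ is countable, Baire's theorem gives an $x$ with

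$$
(x+\Gamma)\cap(J+\mathbb Z)\subset A(S').
$$

Fix an integer $T$ with $T|J|>2L$. For each $t\in(x+F_h)\cap(J+\mathbb Z)\cap[0,T]$, choose a relation supported in $t+S'$ and equal to $1$ at $t$. There are $(T|J|+o(1))N_h$ of these relations. Their supports have distinct first points, or distinct last points, in $[0,T]$. Hence their restrictions to $[0,T]$ are linearly independent.

Apply (B.2) with $G=S\cap[-T-L,T+L]$. Within $(-L,0)\cup(T,T+L)$, the supports occupy at most $(2L+o(1))N_h$ points altogether. For large $h$, some nontrivial combination of the relations therefore vanishes on both intervals. It does not vanish on $[0,T]$, contradicting Lemma B.1(iii). ∎

By Baire's theorem, we can now fix $x$ such that $x+\Gamma$ avoids all the sets in Lemma B.5, and

$$
(x+\Gamma)\cap(J_\alpha+\mathbb Z)\subset A(\alpha\mathbb Z)\qquad\text{for all }\alpha\in E. \tag{B.3}
$$

Let $\mathcal R$ be the vector space of relations supported in $x+S$ for some pattern $S$. The support of a nonzero element of $\mathcal R$ has no first point: a first point $x+g$ would belong to $A((S-g)\cap[0,\infty))$. Likewise it has no last point. By Lemma B.1(ii),

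$$
\text{restriction to }(0,L)\text{ is injective on }\mathcal R. \tag{B.4}
$$

### D. Counting Relations

Partition $E$ into commensurability classes. Write each class as $\{n_1\beta,\dots,n_s\beta\}$, where the $n_j$ are positive integers with greatest common divisor $1$. Then $\beta\in\Gamma$ is irrational. Put

$$
d_\beta=\#\Big([0,1)\cap\bigcup_jn_j^{-1}\mathbb Z\Big).
$$

The harmonics of this class form a set of period $1/\beta$ with $d_\beta$ points per period. Harmonics of different classes meet only at zero. Hence

$$
D(E)=\sum_\beta\beta d_\beta. \tag{B.5}
$$

**Lemma B.6.** *For each class and each $y\in x+\Gamma$, the progression $y+\beta\mathbb Z$ supports $d_\beta$ linearly independent elements of $\mathcal R$.*

*Proof:* Let $M=\operatorname{lcm}(n_1,\dots,n_s)=\prod_\ell\ell^{a_\ell}$, where $\ell$ ranges over primes. Identify $z\in\mathbb Z/M\mathbb Z$ with its residues $0\le z_\ell<\ell^{a_\ell}$, and order these tuples lexicographically. For a divisor $n=\prod_\ell\ell^{b_\ell}$ of $M$, let

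$$
H_n=\{z:\ z_\ell<\ell^{b_\ell}\text{ for all }\ell\}.
$$

Each $z\in H_n$ is the first element of its congruence class modulo $n$. Also, $\#H_n=n$ and $H_n\cap H_{n'}=H_{\gcd(n,n')}$. The sets $[0,1)\cap n^{-1}\mathbb Z$ have the same cardinalities and the same intersection rule. By inclusion–exclusion, $\#\bigcup_jH_{n_j}=d_\beta$.

For each $z$ in this union, choose $j$ with $z\in H_{n_j}$. As $M\beta$ is irrational, the progression $y+(z+M\mathbb Z)\beta$ contains a point $t\in J_{n_j\beta}+\mathbb Z$. By (B.3), there is a relation $u_z$ supported in $t+n_j\beta\mathbb Z$ with $u_z(t)=1$. It is not identically zero on $y+(z+M\mathbb Z)\beta$, and it vanishes on $y+(z'+M\mathbb Z)\beta$ whenever $z'$ precedes $z$. The $u_z$ are therefore independent. ∎

Take these relations for every class and every $y\in(x+F_h)\cap[0,\beta)$. Two different progressions in this finite collection share at most one point. In a vanishing linear combination, the part belonging to any one progression is thus finitely supported, and is zero by Lemma B.1(i). So all the chosen relations are linearly independent.

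By (B.2) and (B.5), their number is $(D(E)+o(1))N_h$. By (B.2), their supports occupy at most $(L+o(1))N_h$ points of $(0,L)$. Now (B.4) gives $D(E)\le L$, which proves (a).

### E. The Number of Exceptions

For $\alpha\ne\alpha'$, the set $\alpha^{-1}\mathbb Z\cap(\alpha')^{-1}\mathbb Z$ has density at most $|\alpha-\alpha'|$. Indeed, its density is zero in the incommensurate case, and is $\beta$ if $\alpha=n\beta$ and $\alpha'=n'\beta$ with $n,n'$ coprime.

Put $a=1/(p+1)$ and $\tau=\tau_{\rm m}$, so that $L\le\tau a$. Divide $(a,1/p)$ into $2\tau$ intervals of length at most $a/(2\tau)$. If one of them contained a set $E$ of $2\tau$ exceptional points, Bonferroni's inequality would give

$$
D(E)\ge2\tau a-\binom{2\tau}2\frac a{2\tau}>\tau a\ge L.
$$

Hence there are at most $2\tau(2\tau-1)$ exceptional points, which proves (b). Part (c) follows from Proposition 1(c). ∎

## Appendix C: Proof of Theorem 2

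The noise will have the form

$$
W(t)=\sum_sQ(s)\,\sigma(t+s)\,U(t+s), \tag{C.1}
$$

where $Q$ is a finite filter, $\sigma$ is a periodic amplitude, and $U$ has unit variance and short memory. The filter makes sums of consecutive samples telescope. We place the zeros of $\sigma$ so that the remaining end terms disappear at each sampling interval $\alpha_n$, but never at $\alpha$.

### A. The Filter

Define $\Gamma$ and the classes $\{n_j\beta\}$ from $E$ as in Appendix B. Let $\mathbf 1_t$ denote the unit mass at $t$. For each class, the polynomial $\operatorname{lcm}_j(z^{n_j}-1)$ has integer coefficients and degree $d_\beta$. Replace $z^i$ by $\mathbf 1_{i\beta}$ and convolve the results over all classes. By (B.5), this gives a nonzero integer-valued function $Q$ with finite support $S\subset\Gamma\cap[0,D(E)]$. For each $\alpha\in E$,

$$
Q=(\mathbf 1_0-\mathbf 1_\alpha)*Q_\alpha, \tag{C.2}
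$$

where $Q_\alpha$ has finite support $S_\alpha\subset\Gamma$.

**Lemma C.1.** *If $c\ne0$ is finitely supported, then $c*Q$ is not supported in a set of the form $y+S_\alpha+\mathbb Z$.*

*Proof:* Choose a $\mathbb Q$-linear map $\pi:\mathbb R\to\mathbb R$ with $\pi(1)=0$ and $\pi(\alpha)=1$. Define the width of a nonzero finitely supported function as the diameter of the image of its support under $\pi$. A convolution of nonzero finitely supported functions is nonzero, as its leftmost term shows. Applying this to the parts on which $\pi$ is maximal or minimal shows that widths add under convolution. By (C.2), the width of $c*Q$ exceeds that of $Q_\alpha$, which is the diameter of $\pi(y+S_\alpha+\mathbb Z)$. ∎

### B. The Zero Set

For each $\alpha\in E$ and all large $n$, choose integers $N=N_{\alpha,n}\to\infty$ such that $N\alpha\to0$ modulo $1$ and

$$
\begin{gathered}
N\alpha\notin(S-S)+(S_\alpha-S_\alpha)+\mathbb Z,\\
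|\alpha_n-\alpha|\le N^{-4},\qquad i\alpha_n\notin\Gamma\quad(0<i<N).
\end{gathered} \tag{C.3}
$$

This is possible if $N$ grows slowly enough. The first condition excludes only finitely many $N$. For fixed $N$, the other two hold for all large $n$, because $\Gamma\cap\mathbb Q$ is a discrete group and $i\alpha_n$ tends to an irrational number.

Choose real numbers $x_\alpha$ and $x_{\alpha,n}$, all in different cosets of the countable group $\Gamma+\mathbb Q$, with $|x_{\alpha,n}-x_\alpha|\le N^{-3}$. For a given pair $(\alpha,n)$, write

$$
t_i=x_{\alpha,n}+i\alpha_n,\qquad0\le i<N.
$$

By (C.3), the points $x_\alpha$ and all the points $t_i$, over all pairs, lie in different cosets of $\Gamma$. Moreover,

$$
|t_i-x_\alpha-i\alpha|\le2N^{-3}. \tag{C.4}
$$

For $v\in\mathbb T$, the *cluster* with label $(\alpha,n,v)$ is

$$
\{t_i+s:\ 0\le i<N,\ s\in S,\ s+i\alpha\equiv v \pmod 1\}\subset\mathbb T.
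$$

The clusters are finite. They are disjoint, because a point of a cluster determines $(\alpha,n,i)$ through its coset of $\Gamma$, and then determines $s$ modulo $1$. By (C.4), only finitely many clusters have diameter above any given positive number.

Let $Z\subset\mathbb T$ be the union of the sets $x_\alpha+S_\alpha$ and of all clusters whose labels satisfy $v\in S_\alpha\cup(S_\alpha+N\alpha)$ modulo $1$. We also regard $Z$ as a periodic subset of $\mathbb R$. These clusters approach $x_\alpha+S_\alpha$ as $n\to\infty$, so $Z$ is countable and compact in $\mathbb T$. Every cluster is contained in $Z$ or disjoint from it.

Each coset of $\Gamma$ meets $Z$ inside a single set of the form $y+S_\alpha+\mathbb Z$. For $x_\alpha+\Gamma$ this is clear. For $t_i+\Gamma$, the two types of labels give $y=t_i-i\alpha$ and $y=t_i+(N-i)\alpha$, and the first condition in (C.3) prevents both types from occurring. Other cosets miss $Z$. Decomposing $c$ over cosets of $\Gamma$ and applying Lemma C.1, we conclude that

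$$
\operatorname{supp}(c*Q)\not\subset Z\qquad\text{for every finitely supported }c\ne0. \tag{C.5}
$$

### C. The Amplitude

Let $V_{\alpha,k}=S+\{0,\alpha,\dots,(k-1)\alpha\}$. Let $\mathsf A_{\alpha,k}$ be the integer matrix with entries $Q(v-i\alpha)$, with rows $0\le i<k$ and columns $v\in V_{\alpha,k}$.

**Lemma C.2.** *There is a continuous function $\sigma:\mathbb T\to[0,1]$ that is constant on each cluster, vanishes exactly on $Z$, and has the following property. For all $\alpha\in E$, $k$ and $x$, some set $I$ of $k$ independent columns of $\mathsf A_{\alpha,k}$ satisfies $\prod_{v\in I}\sigma(x+v)\ge e^{-k}$.*

*Proof:* By (C.5), the columns with $x+v\notin Z$ have rank $k$. By compactness of $\mathbb T$, there is $\rho_k>0$ such that, for all $x$ and $\alpha\in E$, some set $I$ of $k$ independent columns satisfies $\operatorname{dist}(x+v,Z)\ge\rho_k$ for all $v\in I$.

For $l\ge1$, cover $Z$ by a finite union $O_l$ of open arcs with total length less than $2^{-l}/\#S$. By Weyl's theorem there is $k_l$ such that, for $k\ge k_l$ and all $x$ and $\alpha\in E$, at most $2^{-l}k$ columns $v\in V_{\alpha,k}$ have $x+v\in O_l$. Now shrink $O_l$ to its open subset at distance less than $\min\{1/l,\rho_1,\dots,\rho_{k_l}\}$ from $Z$.

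Identifying the points of each cluster defines a closed equivalence relation on $\mathbb T$, since the clusters are finite and their diameters tend to zero. The quotient is therefore compact Hausdorff. In it, $Z$ and $\mathbb T\setminus O_l$ have disjoint compact images. Urysohn's lemma gives a continuous $\psi_l:\mathbb T\to[0,1]$ that is constant on clusters, equals $1$ on $Z$, and vanishes outside $O_l$.

Put $\sigma=\exp(-\sum_l\psi_l)$. The sum is locally finite off $Z$ and tends to infinity at every point of $Z$. So $\sigma$ is continuous with zero set $Z$. Finally, $\sum_{v\in I}\psi_l(x+v)$ is zero for $k<k_l$, and is at most $2^{-l}k$ for $k\ge k_l$. Summing over $l$ proves the lemma. ∎

### D. The Process $U$

Let $G_{\alpha,N}\subset\mathbb T$ be the closed $2N^{-3}$-neighborhood of $x_\alpha+V_{\alpha,N}$. Its measure is $O(N^{-2})$. By the Borel–Cantelli lemma, and since $N_{\alpha,n}\to\infty$, almost every $t$ belongs to $G_{\alpha,N_{\alpha,n}}$ for only finitely many pairs $(\alpha,n)$. Thus the periodic function

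$$
w(t)=\inf\Big(\{1\}\cup\{e^{-n^2}:\ t\in G_{\alpha,N_{\alpha,n}}\text{ for some }\alpha\in E\}\Big)
$$

is positive almost everywhere, and $h(t)=\int_0^tw$ is strictly increasing.

Choose $0<\eta<L-D(E)$ smaller than every gap of each set $S+\alpha\mathbb Z$, $\alpha\in E$. Put $\kappa=\min_t\{h(t+\eta)-h(t)\}>0$. With $\mathcal B$ a two-sided Brownian motion, define

$$
U(t)=\kappa^{-1/2}\big(\mathcal B(h(t)+\kappa)-\mathcal B(h(t))\big).
$$

Its covariance is $(1-|h(s)-h(t)|/\kappa)^+$, which is continuous, invariant under a unit shift, and zero for $|s-t|\ge\eta$. Values of $U$ at distinct times are linearly independent, because the latest one contains a Brownian increment independent of the others.

The process (C.1) is therefore WSCS with continuous covariance and correlation length $L$. Since

$$
\sum_tc(t)W(t)=\sum_y(c*Q)(y)\,\sigma(y)\,U(y),
$$

it is nondegenerate by (C.5).

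### E. The Capacities

Let $\alpha\in E$. The variables $U(x+v)$, $v\in V_{\alpha,k}$, are orthonormal. Hence

$$
\mathsf K_k(\alpha,x)=\mathsf A_{\alpha,k}\operatorname{diag}\big(\sigma(x+v)^2\big)\mathsf A_{\alpha,k}^T.
$$

A nonzero integer minor has modulus at least $1$. The Cauchy–Binet formula and Lemma C.2 thus give $\det\mathsf K_k(\alpha,x)\ge e^{-2k}$ for all $k$ and $x$. By (2) and (3),

$$
C^{\rm d}(\alpha)\le\tfrac12\log(P+B)+1.
$$

Next consider the sum of $N$ consecutive samples at interval $\alpha_n$:

$$
\sum_{i=0}^{N-1}W(t_i)=\sum_{i,s}Q(s)\,\sigma(t_i+s)\,U(t_i+s).
$$

Group the terms by $v=s+i\alpha$. As $\sigma$ is constant on clusters, $\sigma(t_i+s)=\sigma_v$ depends only on $v$. By (C.4) and the definition of $w$,

$$
\|U(t_i+s)-U(x_\alpha+v)\|^2\le4N^{-3}e^{-n^2}/\kappa.
$$

Up to an error of norm $O(e^{-n^2/2})$, the sum therefore equals, by (C.2),

$$
\sum_{v\in V_{\alpha,N}}\big(Q_\alpha(v)-Q_\alpha(v-N\alpha)\big)\,\sigma_v\,U(x_\alpha+v).
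$$

This is zero, because $\sigma_v=0$ for $v\in S_\alpha\cup(S_\alpha+N\alpha)$.

The integer $q=n(p+\epsilon_n)\le n/\alpha$ satisfies $q\alpha_n=n\in\Gamma$, so $q\ge N$ by (C.3). It follows that $\lambda_{\min}(\mathsf K_q(\alpha_n,x_{\alpha,n}))=O(e^{-n^2})$. By (A.1), $C_n\ge\alpha n/2-O(1)$. ∎

## Appendix D: Proof of Theorem 3

### A. The Noise

Let $y=\sqrt2/20$ and

$$
Z=\{y\}\cup\{\lfloor qy\rfloor/q+e^{-q^2}:\ q\in\mathbb Z,\ q\ge100\}.
$$

This is a compact set of irrational numbers in $(0.06,0.08)$. Define the periodic functions

$$
a(t)=\min\{1,50\operatorname{dist}(t,\mathbb Z)\},\qquad b(t)=\min\{1,50\operatorname{dist}(t,Z+\mathbb Z)\}.
$$

For $|t|\le1/2$, put

$$
\phi(t)=\min\{1,2-4|t|\},\quad\theta(t)=\operatorname{sgn}(t)(|t|-0.1)^+,\quad\chi(t)=(|t|-0.24)^+.
$$

Note that $\theta=\chi=0$ wherever $a\ne1$ or $b\ne1$.

Let $\xi_m,\zeta_m$, $m\in\mathbb Z$, be independent standard Gaussian variables. Let $U$ be an independent stationary Gaussian process with covariance $(1-4|s-t|)^+$. For $m\in\mathbb Z$ and $|t|\le1/2$, set

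$$
W(m+t)=\phi(t)\big[a(t)\xi_m-b(t)\xi_{m+1}+\theta(t)\zeta_m\big]+\chi(t)U(m+t).
$$

The definitions agree at half-integers. The process is WSCS with Lipschitz covariance and correlation length $2$. Below, all sampling intervals $\beta$ lie in $[1/4,1/3]$, so the samples of $U$ are independent.

### B. A Determinant Bound

Consider a $1/4$-separated set of points $t\in[-1/2,1/2]$. The variables

$$
\phi(t)\big(\xi_0+\theta(t)\zeta_0\big)+\chi(t)U(t) \tag{D.1}
$$

are linearly independent. Indeed, each point with $|t|>0.24$ has its own independent term $\chi(t)U(t)$. At most two points remain, and they have $\phi=1$ and different values of $\theta$. By compactness, the Gram determinants of all these families are at least some $c_0\in(0,1]$.

Group the samples $t_i=x+i\beta$, $0\le i<k$, into blocks according to the intervals $[m-1/2,m+1/2)$. The determinant of $\mathsf K_k(\beta,x)$ is the product of the conditional covariance determinants of the blocks, each given the later blocks. Conditioning block $m$ also on $\xi_{m+1}$ can only decrease its factor. The resulting covariance is that of the variables (D.1), each multiplied by $a(t)$. The same argument applies to $b$, conditioning on the earlier blocks and on $\xi_m$. Hence

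$$
\det\mathsf K_k(\beta,x)\ge c_0^k\max\Big\{\prod_ia(t_i)^2,\ \prod_ib(t_i)^2\Big\}. \tag{D.2}
$$

In particular, all these matrices are nonsingular if $\beta\mathbb Z$ misses $Z+\mathbb Z$. This includes every rational $\beta$, and all but countably many irrational ones.

### C. Asynchronous Sampling

The $\rho$-neighborhood of $Z\cup\{0\}$ in $\mathbb T$ has measure $O(\sqrt\rho)$, since the points with $q>\rho^{-1/2}$ lie within $2\sqrt\rho$ of $y$. For $i\ne0$, the set of $\alpha$ with $\operatorname{dist}(i\alpha,Z+\mathbb Z)<|i|^{-3}$ thus has measure $O(|i|^{-3/2})$. By the Borel–Cantelli lemma, for almost every irrational $\alpha\in(1/4,1/3)$ there is $c>0$ such that

$$
\operatorname{dist}(i\alpha,Z+\mathbb Z)\ge2c\max\{1,|i|\}^{-3}\qquad\text{for all }i\in\mathbb Z.
$$

Fix such an $\alpha$. Given $k$ and $x$, at least one of the sets $\mathbb Z$ and $Z+\mathbb Z$ is at distance at least $ck^{-3}$ from all $k$ sampling times. Let $d_i$ be the distance of $t_i$ from that set. The corresponding function, $a$ or $b$, is at least $d_i$ at $t_i$.

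Let $k$ be a continued fraction denominator of $\alpha$. The sampling times are then $1/(2k)$-separated modulo $1$. Comparing measures, at most $O(k(2^{-l}+1/k)^{1/2})$ of them satisfy $d_i\le2^{-l}$. Therefore, uniformly in $x$,

$$
\sum_i\log\frac1{d_i}\le\sum_{l\ge0:\ 2^{-l}\ge ck^{-3}}\#\{i:d_i\le2^{-l}\}=O\big(k+\sqrt k\log k\big)=O(k).
$$

By (D.2) and (2), $\sup_x\Phi(\nu_{k,\alpha,x})$ is bounded along these blocklengths. Hence $C^{\rm d}(\alpha)<\infty$ by (3).

### D. Synchronous Sampling

Let $\beta\in[1/4,1/3]$ be rational with reduced denominator $q\ge100$, and take phase $0$.

For each integer $j$, some nontrivial combination of the samples within $0.24$ of $j$ lies in $\operatorname{span}\{\xi_j,\xi_{j+1}\}$. If there is a sample within $0.1$ of $j$, that sample suffices. Otherwise the two samples adjacent to $j$ are both within $1/3-0.1<0.24$ of it, and a combination of them eliminates $\zeta_j$.

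Choose $0<i<q$ such that $i\beta=m+\lfloor qy\rfloor/q$ for an integer $m$. Then $m\ge1$, and

$$
W(0)=-\xi_1,\qquad W(i\beta)=\xi_m-b_0\xi_{m+1},\qquad0\le b_0\le50e^{-q^2}.
$$

Consider $W(0)$, the combinations above for $1\le j<m$, and $W(i\beta)+b_0\xi_{m+1}$. These $m+1$ vectors lie in $\operatorname{span}\{\xi_1,\dots,\xi_m\}$, so they are linearly dependent. They involve disjoint sets of samples. Thus some unit-norm coefficient vector on the first $q$ samples gives a combination of norm at most $b_0$, and

$$
\lambda_{\min}\big(\mathsf K_q(\beta,0)\big)\le2500e^{-2q^2}.
$$

By (A.1), $C(\beta,0)\ge q-O(1)$. The reduced denominators of $\alpha_n$ tend to infinity for every irrational $\alpha$, so $C_n\to\infty$. ∎
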